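\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rem}{\vspace{3mm}\noindent{\bf Remark.}}{\vspace{3mm}}
\newenvironment{rems}{\vspace{3mm}\noindent{\bf Remarks.}}{\vspace{3mm}}
\newenvironment{defi}{\vspace{3mm}\noindent{\bf Definition.}}{\vspace{3mm}}
\newcommand{\Pf}{\noindent{\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sch}{\mathcal S}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

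\title[Zeta integrals in positive characteristic]{Zeta integrals of regular prehomogeneous vector spaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this note we prove Sato's functional equation for all regular separable prehomogeneous vector spaces of reductive groups over the completions of a global function field. We also prove that the local zeta integral of each open orbit is rational. When the characteristic does not divide the number of components of the generic stabilizer, we deduce that the global zeta integrals, where they are defined, are rational and satisfy a functional equation.

Over finite fields the functional equation is due to Denef and Gyoja \cite{DG} and to Kazhdan and Polishchuk \cite{KP}. Over non-archimedean fields the usual proofs rest on the uniqueness of relatively invariant distributions and need additional hypotheses (see \cite{I}, \cite{Sf}, \cite{Li}, and \cite{KKF} for characteristic $p$). In characteristic $p$ the analytic continuation is itself a problem, since Igusa's proof of rationality uses resolution of singularities (see \cite{N}).

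We assume nothing about the singular orbits, and we use neither a resolution nor a lift to characteristic zero. Rationality comes from the Iwahori--Bruhat decomposition. The functional equation comes from the Poisson formula. At an auxiliary place we use a function which, like the generic trace functions of \cite{KP}, vanishes on the singular set together with its Fourier transform. The main point is to choose the global field so that the Poisson formula sees one local orbit at a time (proposition \ref{isol}).

\section{Preliminaries and statement of the results}

Let $K$ be a global field of characteristic $p$ and $\A$ its ring of adeles. For an idele $a$ we set $\deg a=\sum_w\deg(w)\ord_w(a_w)$. We fix a place $v$ and write $F=K_v$. The ring of integers of $F$ is $\OO$, a uniformizer is $t$, and $q=|\OO/t|$.

Let $G$ be a connected reductive group over $K$ and $V\neq0$ a representation of $G$. We write $\det g$ for the determinant of $g$ on $V$. Let $f\in K[V]$ and $f^\vee\in K[V^\vee]$ be relative invariants with characters $\alpha$ and $\alpha^{-1}$. Put $U=\{f\neq0\}$ and $U^\vee=\{f^\vee\neq0\}$. We assume throughout that
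\begin{itemize}
\item[(i)] $U$ is a single geometric orbit, and the stabilizers $H_x$ of its points are smooth;
\item[(ii)] $\phi=\grad\log f$ and $\phi^\vee=\grad\log f^\vee$ are mutually inverse isomorphisms between $U$ and $U^\vee$.
\end{itemize}
This is the setting of regular separable spaces of \cite{KKF} and \cite{KP}. It is symmetric in $V$ and $V^\vee$. We normalize $f^\vee$ by $f(\phi^\vee(y))f^\vee(y)=1$.

Since $U$ is affine, the identity component $H_x^0$ is reductive \cite{R}. The order of $\ov H_x=H_x/H_x^0$ does not depend on $x$ and is denoted by $|\ov H|$. By (i) the $G(F)$-orbits in $U(F)$ are open, hence also closed.

We denote by $\Sch$ the space of locally constant compactly supported functions. For a non-trivial additive character $\psi$ we put
$$\wh\Phi(y)=\int\Phi(x)\psi(\langle x,y\rangle)\,dx .$$
Over $\A$ we take $\psi$ trivial on $K$ and give $V(\A)/V(K)$ volume $1$.

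\begin{defi}
A {\it weight} on $U(F)$ is a function $\om(x)=\prod_i\om_i(f_i(x))$, where the $f_i$ are units of $K[U]$ and the $\om_i$ are quasi-characters of $F^*$. The {\it dual weight} on $U^\vee(F)$ is
$$\om^\vee(y)=\om(\phi^\vee(y))\,|J(y)|^{1/2},$$
where $J$ is the Jacobian of $\phi^\vee$. A {\it global weight} is defined in the same way, with quasi-characters of $\A^*/K^*$.
\end{defi}

The units of $K[U]$ are homogeneous relative invariants. Hence $\om(gx)=\om(g)\om(x)$ for a character $\om(g)$. Since $J(gy)=(\det g)^2J(y)$, the character $|\det|$ is trivial on stabilizers and $\om^\vee(g)=\om(g)|\det g|$. Also $(\om^\vee)^\vee=\om$.

For $G(F)$-orbits $O\subset U(F)$ and $O'\subset U^\vee(F)$ consider the formal series
\begin{align*}
Z_O(\Phi,\om)&=\int_O\Phi(x)\,\om(x)\,T^{\ord f(x)}\,dx\in\C((T)),\\
Z^\vee_{O'}(\Psi,\om^\vee)&=\int_{O'}\Psi(y)\,\om^\vee(y)\,T^{-\ord f^\vee(y)}\,dy\in\C((T^{-1})),
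\end{align*}
where $\Phi\in\Sch(V(F))$ and $\Psi\in\Sch(V^\vee(F))$. Each coefficient is an integral over a compact set. For $T=q^{-s}$ these are the usual local zeta integrals.

\begin{thm}\label{rat}
For every weight $\om$ there is a non-zero polynomial $P(T)$ such that $P(T)Z_O(\Phi,\om)$ is a Laurent polynomial for all $O$ and all $\Phi$.
\end{thm}

The number of orbits in $U(F)$ can be infinite. For example, binary cubic forms $(a,b,c,d)$ in characteristic $2$ satisfy (i) and (ii) with $f=ad+bc$, and the orbits correspond to \'etale cubic algebras over $F$. So we first state the functional equation in a form which involves no summation over orbits.

\begin{thm}\label{main}
For every weight $\om$ and every $\Phi\in\Sch(V(F))$ the following conditions are equivalent:

\noindent (a) $Z_O(\Phi,\om)=0$ for all orbits $O\subset U(F)$;

\noindent (b) $Z^\vee_{O'}(\wh\Phi,\om^\vee)=0$ for all orbits $O'\subset U^\vee(F)$.

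\noindent Thus the zeta integrals of $\Phi$ and those of $\wh\Phi$ determine each other.
\end{thm}

\begin{cor}\label{matrix}
Assume that $U(F)$ has finitely many orbits. This holds if $p\nmid|\ov H|$. Then there is a unique invertible matrix $(\gamma_{O'O})$ over $\C(T)$, depending on $\om$, such that for all $\Phi\in\Sch(V(F))$
$$Z^\vee_{O'}(\wh\Phi,\om^\vee)=\sum_O\gamma_{O'O}(T)\,Z_O(\Phi,\om).$$
Moreover, Igusa's zeta function $\int\Phi(x)|f(x)|^s\,dx$ is rational in $q^{-s}$.
\end{cor}

\begin{rems}
1. Replacing $K$ by a finite extension inside $F$, one can use in a weight any relative invariants defined over $F$.

2. The uniqueness on which the usual proofs are based is false in our generality. Let $SL_2\times\G_m$ act on pairs of vectors in the plane by $(x_1,x_2)\mapsto(agx_1,gx_2)$, and let $f=\det$. Then for $0<\operatorname{Re}s<2$ the distribution $\int\Phi(ax,x)|a|^s\,dx\,d^*a$ is relatively invariant and supported on $f=0$.
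\end{rems}

We turn to the global integrals. Assume that for every $x\in U(K)$ the group $H_x^0$ has no non-trivial characters over $K$. This is the condition for $H_x^0(\A)/H_x^0(K)$ to have finite volume, and it holds if $H_x^0$ is semisimple. Put $G(\A)_m=\{g:\deg\alpha(g)=m\}$. For a global weight $\om$ define
\begin{align*}
Z(\Phi,\om)&=\sum_mT^m\int_{G(\A)_m/G(K)}\om(g)|\det g|\sum_{x\in U(K)}\Phi(gx)\,dg\in\C((T)),\\
Z^\vee(\Psi,\om^\vee)&=\sum_mT^m\int_{G(\A)_m/G(K)}\om(g)\sum_{y\in U^\vee(K)}\Psi(gy)\,dg\in\C((T^{-1})).
\end{align*}
The integrals converge by lemma \ref{unfold} below. These series are the function field versions of the zeta integrals of Sato and Shintani \cite{SS}. For binary cubic forms they were studied by Datskovsky \cite{Da}.

\begin{thm}\label{glob}
Assume in addition that $p\nmid|\ov H|$. Then for every $\Phi\in\Sch(V(\A))$ the series $Z(\Phi,\om)$ and $Z^\vee(\wh\Phi,\om^\vee)$ are the expansions at $0$ and at $\infty$ of the same rational function.
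\end{thm}

Suppose that $G$, $V$ and $f$ are defined over the field of constants of $K$, and let $C$ be the smooth projective curve with function field $K$. Consider pairs formed by a generically trivial $G$-torsor on $C$ and a section $\sigma$ of the associated vector bundle, such that $f(\sigma)\neq0$ and the divisor of $f(\sigma)$ has degree $m$. Let $N_m$ be the number of such pairs, each counted with weight $1/|\mathrm{Aut}|$.

\begin{cor}\label{count}
Under the assumptions of theorem \ref{glob} there are finitely many numbers $\la_i$ and polynomials $P_i$ such that $N_m=\sum_iP_i(m)\la_i^m$ for every $m>(2g_C-2)\deg f$, where $g_C$ is the genus of $C$.
\end{cor}

\begin{rem}
We do not compute the matrix $\gamma$, and we do not relate the poles to the $b$-function. When there are infinitely many orbits, we do not prove that $\sum_OZ_O$ or the global series is rational.
\end{rem}

Some of the tools are classical. Removing the singular terms of the Poisson formula by a choice of the test function at one place goes back to \cite{SS}. Twisting by a highly ramified character at an auxiliary place goes back to Deligne \cite{D}. A local identity for the Fourier transform is proved by a global argument in \cite{K}. Lemma \ref{aux} is the stationary phase computation used in \cite{CH}. The regularized volume in lemma \ref{vol} is the Poincar\'e series which underlies the Euler--Poincar\'e measure of \cite{Se}.

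We will use the following facts about a connected reductive group $M$.

\vspace{2mm}\noindent
(A) (\cite{T}, \cite{KaP}) Let $M$ be defined over $F$ and let $I$ be an Iwahori subgroup. Then $M(F)=\bigsqcup_{w\in W\rtimes\Omega}IwI$, where $W$ is an affine Weyl group. The group $\Omega$ is finite if the center of $M$ is anisotropic. The length $\ell(w)$ counts the walls which separate the basic alcove from its image under $w$. One has $[IwI:I]=q^{a(w)}$, where $a(w)$ counts the same walls with positive integer weights, and these weights are periodic. There are a subgroup $\Lambda$ of finite index in the cocharacter lattice of a maximal split torus and finitely many elements $n_j$ such that the $n_j\la(t)$, $\la\in\Lambda$, form a set of representatives of the double cosets.

\vspace{2mm}\noindent
(B) (Kottwitz; for function fields see \cite{Th}, \cite{BK}) Let $\pi$ be the algebraic fundamental group of $M$. Over a completion $K_w$ there is a pointed bijection $\kappa_w$ from $H^1(K_w,M)$ to the torsion subgroup of the Galois coinvariants of $\pi$. If $M$ is defined over $K$ and $\eta\in H^1(K,M)$, then the images of the $\kappa_w(\eta)$ in the global coinvariants of $\pi$ add up to zero.

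\vspace{2mm}\noindent
(C) (\cite{H}) If $M$ is defined over $K$, then $M(\A)^1/M(K)$ has finite volume. Here $M(\A)^1$ is the subgroup on which all $K$-characters have degree $0$.

\vspace{2mm}
We also use the following finiteness theorem.

\vspace{2mm}\noindent
(D) (\cite{C}, Theorem 1.3.3) For an affine algebraic group $H$ over $K$ and a finite set of places $\Sigma$, the map $H^1(K,H)\to\prod_{w\notin\Sigma}H^1(K_w,H)$ has finite fibers.

\section{Auxiliary results}

Call a function on a lattice $\Lambda$ {\it piecewise affine} if $\Lambda$ is a finite disjoint union of sets $Q\cap\Lambda$, with $Q$ a rational polyhedron, on each of which the function is affine with integral linear part. Call it {\it proper} if it is bounded below by $c|\la|-c'$ with $c>0$. In this case the non-empty pieces contain no lines.

Recall (\cite{B}, Ch.~VIII) that if $Q$ contains no lines, then
\begin{equation}\label{cone}
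\prod_\gamma(1-z^\gamma)\cdot\sum_{\la\in Q\cap\Lambda}z^\la
\end{equation}
is a Laurent polynomial. Here $\gamma$ runs over the primitive vectors on the edges of the recession cone of $Q$.

After shrinking $\Lambda$ in (A), the functions $\ell(n_j\la(t))$ and $a(n_j\la(t))$ are sums of absolute values of affine functions of $\la$. So they are piecewise affine. They are proper if the center is anisotropic.

\begin{lem}\label{indep}
Let $a,b:\Lambda\to\Z$ be proper and piecewise affine. Then $\sum_\la q^{a(\la)}u^{b(\la)}$ is a rational function of $u$. It is regular at $u=1$, and its value there does not depend on $b$.
\end{lem}

\Pf. Given two functions $b$, take a partition adapted to both of them and to $a$. On a piece $Q$ write $a=a_0+a_1$ and $b=b_0+b_1$, with $a_1$ and $b_1$ linear. The sum over $Q$ is obtained from the rational function $\sum_{Q\cap\Lambda}z^\la$ by substituting $z^\la=q^{a_1(\la)}u^{b_1(\la)}$ and multiplying by $q^{a_0}u^{b_0}$. By properness $a_1(\gamma)>0$ for all $\gamma$ in \eqref{cone}. So the denominator does not vanish at $u=1$, and the value does not involve $b$.
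\ed

Fix a faithful representation $\rho$ of $G$ which has the form $\rho_0\oplus\rho_0^\vee$. Over $F$ put $\beta(g)=\log_q\|\rho(g)\|$, where the operator norm is taken with respect to a lattice stable under an Iwahori subgroup $I_G$ of $G(F)$. The function $\beta$ is non-negative, bi-invariant under $I_G$, and has compact level sets.

For a split torus in $G$ and $g_1,g_2\in G(F)$, the function
\begin{equation}\label{beta}
\la\mapsto\beta(g_1\la(t)g_2)
\end{equation}
is proper and piecewise affine. Indeed, $\rho(g_1\la(t)g_2)=\sum_\mu t^{\langle\mu,\la\rangle}E_\mu$, where $\mu$ runs over the weights of $\rho$ and the operators $E_\mu$ are linearly independent. Hence \eqref{beta} differs from $-\min_\mu\langle\mu,\la\rangle$ by a bounded amount. This amount depends only on the list of those $\mu$ for which $\langle\mu,\la\rangle$ is within a fixed distance of the minimum, and on these distances.

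\begin{lem}\label{vol}
Let $M\subset G$ be a connected reductive $F$-subgroup with anisotropic center. Then for every $g\in G(F)$ the series
$$R(g,u)=\int_{M(F)}u^{\beta(gh)}\,dh$$
is a rational function regular at $u=1$. The value $R(g,1)$ is non-zero and does not depend on $g$.
\end{lem}

\Pf. Apply (A) to $M$ and give $I$ volume $1$. Then $R(g,u)$ is the average over $i,i'\in I$ of the sums
$$\sum_{j,\la}q^{a(n_j\la(t))}\,u^{\beta(g\,i\,n_j\la(t)\,i')}.$$
Only finitely many different sums occur, because $\beta$ is bi-invariant under $I_G$. By lemma \ref{indep} each of them is regular at $u=1$, and its value there does not change if we replace the exponent of $u$ by the length. Thus $R(g,1)=|\Omega|\cdot\Pi(1)$, where $\Pi(u)=\sum_{w\in W}q^{a(w)}u^{\ell(w)}$.

Let $J$ be a set of simple reflections which generates a finite group. Let $w_J$ be the longest element of this group and $\Pi_J$ the corresponding finite sum. The elements of $W$ whose descent set contains $J$ contribute $\Pi\cdot q^{a(w_J)}u^{\ell(w_J)}/\Pi_J$ to $\Pi$. Every descent set generates a finite group, and only $w=1$ has no descents. This gives Steinberg's identity
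$$\Pi(u)\cdot\sum_J(-1)^{|J|}\,\frac{q^{a(w_J)}u^{\ell(w_J)}}{\Pi_J(u)}=1 .$$
Since $\Pi_J(1)>0$, we get $\Pi(1)\neq0$.
\ed

The next lemma provides the test function at the auxiliary place. It is valid over any completion of $K$.

\begin{lem}\label{aux}
Let $B$ be a neighborhood of $y\in U^\vee(F)$ on which $|f^\vee|$ is constant. Then there exist $c\in F^*$, a character $\theta$ of $\OO^*$ and $\Phi\in\Sch(V(F))$ such that $\Phi$ is supported on the orbit of $c\,\phi^\vee(y)$, the function $\wh\Phi$ is supported on $B$, and
$$\int\wh\Phi(z)\,\theta\big(f^\vee(z)/f^\vee(y)\big)\,dz\neq0 .$$
\end{lem}

\Pf. Put $x=\phi^\vee(y)$ and fix a lattice $L\subset V^\vee(F)$. For large $n$ define $\Phi$ by
$$\wh\Phi(y+z)=\psi(-t^{-3n}\langle x,z\rangle)\quad\text{for }z\in t^{2n}L,$$
with $\wh\Phi=0$ elsewhere. Then $\Phi$ is supported on $-t^{-3n}(x+t^nL^\perp)$. For large $n$ this set lies in the orbit of $-t^{-3n}x$.

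There is a constant $r$, independent of $n$, such that for $z\in t^{2n}L$
$$\langle x,z\rangle\in t^{2n-r}\OO,\qquad f^\vee(y+z)/f^\vee(y)\equiv1+\langle x,z\rangle\pmod{t^{4n-r}}.$$
For large $n$ the map $1+e\mapsto\psi(t^{-3n}e)$ is a character of $1+t^{2n-r}\OO$. Extend it to a character $\theta$ of $\OO^*$. Then the integrand equals $1$ on its support.
\ed

Two global orbits which agree at all places other than $v$ may be different at $v$. We show that this does not happen after a suitable extension of $K$.

\begin{prop}\label{isol}
Let $H$ be a smooth affine group over $K$ with $H^0$ reductive. There exist a finite separable extension $K'$ of $K$ and two distinct places $v_1,v_2$ of $K'$ above $v$ such that

\noindent (a) $K'_{v_1}=F$;

\noindent (b) every character of $H^0$ defined over $K'_{v_2}$ is defined over $K'$;

\noindent (c) if $\xi\in H^1(K',H)$ is trivial at all places other than $v_1$, then it is trivial at $v_1$.
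\end{prop}

\Pf. Put $\ov H=H/H^0$. Let $E/K$ be a finite Galois extension which splits $H^0$ and makes $\ov H$ constant. Replacing $K$ by the decomposition field of a place above $v$, we can assume that $E\otimes_KF$ is a field. Put $\Ga=\mathrm{Gal}(E/K)$.

Let $\Sigma$ be a finite set of places, not containing $v$, such that outside $\Sigma\cup\{v\}$ the group $H$ has a model which is an extension of a finite \'etale group by a connected reductive group. For $w\in\Sigma$ choose a finite separable extension $L_w/K_w$ over which every geometric component of $H$ has a point. Let $N\geq2$ be a common multiple of $|\Ga|$ and of all the degrees $[L_w:K_w]$. Let $F'/F$ be unramified of degree $N-1$. By weak approximation and Krasner's lemma there is a separable field extension $K'/K$ of degree $N$ such that
$$K'\otimes_KF=F\times F',\qquad K'\otimes_KK_w=L_w\times\dots\times L_w\quad(w\in\Sigma).$$
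Let $v_1$ and $v_2$ be the places with completions $F$ and $F'$. Since $N-1$ is prime to $|\Ga|$, the algebra $E\otimes_KF'$ is a field. Thus $\mathrm{Gal}(EK'/K')=\Ga$, and the decomposition groups at $v_1$ and $v_2$ are both equal to $\Ga$. This gives (a) and (b), and also $\ov H(F')=\ov H(K')$.

We use the exact sequence of pointed sets
$$H(L)\to\ov H(L)\xrightarrow{\partial}H^1(L,H^0)\to H^1(L,H)\to H^1(L,\ov H).$$
If $L=K'_w$ with $w\neq v_1,v_2$, then the first map is onto, so $\partial$ is trivial. Above $\Sigma$ this holds by the choice of $L_w$. Elsewhere it follows from the theorems of Lang and Hensel.

Let $\xi$ be as in (c). The associated $\ov H$-torsor has points at almost all places. By Chebotarev's theorem it is split by $EK'$. It has a point over $F'$, that is, a point fixed by $\Ga$. So it is trivial, and $\xi$ comes from some $\eta\in H^1(K',H^0)$.

The class $\eta$ is trivial at all $w\neq v_1,v_2$. At $v_2$ it equals $\partial h$ for some $h\in\ov H(F')=\ov H(K')$. The global class $\partial h$ is also trivial at all $w\neq v_1,v_2$. Thus $\eta$ and $\partial h$ agree at all places other than $v_1$. The decomposition group at $v_1$ is $\Ga$, so (B) gives $\kappa_{v_1}(\eta)=\kappa_{v_1}(\partial h)$. Hence $\eta=\partial h$ at $v_1$, and $\xi$ is trivial there.
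\ed

In the rest of this section $\om$ is a global weight and $\Phi=\bigotimes\Phi_w\in\Sch(V(\A))$. We make no assumption on the characters of the stabilizers. For $x\in U(K)$ we denote by $O_w(x)$ the $G(K_w)$-orbit of $x$, and by $k(x)$ the rank of the group of $K$-characters of $H_x^0$. We say that $x$ {\it occurs in degree $m$} if $\Phi(gx)\neq0$ for some $g\in G(\A)_m$.

\begin{lem}\label{finite}
Only finitely many $G(K)$-orbits occur in a given degree.
\end{lem}

\Pf. If $\Phi(gx)\neq0$ and $g\in G(\A)_m$, then the divisor of the idele $f(gx)$ has degree $m$ and is bounded below. So there are finitely many possibilities for it. Hence there is a finite set of places $\Sigma$ with the following properties. All our data have good reduction outside $\Sigma$. For every occurring $x$ and every $w\notin\Sigma$, the orbit $O_w(x)$ meets $U(\OO_w)$. For $w\in\Sigma$ there are finitely many possibilities for $O_w(x)$.

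Fix $x_0\in U(K)$ and put $H=H_{x_0}$. The fiber $P_x$ of $G/H^0\to U$ over $x$ is a torsor under $H/H^0$, and its class over $K_w$ depends only on $O_w(x)$. So the \'etale $K$-schemes $P_x$ have fixed degree and bounded discriminant. Therefore there are finitely many torsors $P_x$ (\cite{G}, Theorem 8.23.5).

Suppose that $P_x\simeq P_{x'}$ and $w\notin\Sigma$. Take points $z\in O_w(x)$ and $z'\in O_w(x')$ in $U(\OO_w)$. The isomorphism $P_z\simeq P_{z'}$ extends over $\OO_w$. It singles out a part of the transporter from $z$ to $z'$ which is an $H_z^0$-torsor over $\OO_w$. This torsor has a point by the theorems of Lang and Hensel. Thus $O_w(x)=O_w(x')$ for all $w\notin\Sigma$, and we conclude by (D).
\ed

\begin{lem}\label{euler}
Let $x\in U(K)$ and $M=H_x^0$. The function $g\mapsto\Phi(gx)$ has compact support on $G(\A)_m/M(\A)$. Let $a_m(x)$ be its integral against $\om(g)|\det g|\,dg$. Then
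$$\sum_ma_m(x)T^m=\prod_wc_w\,Z_{O_w(x)}(\Phi_w,\om_w)(T^{\deg w}),$$
where all $c_w>0$ and almost all factors lie in $1+T^{\deg w}\C[[T]]$.
\end{lem}

\Pf. The map $G(K_w)/M(K_w)\to O_w(x)$ is a finite covering. It sends $|\det g|\,dg$ to a positive multiple of $dx$. The morphism $G/M\to U$ is finite and $M$ is connected. Hence for almost all $w$ the preimage of $U(\OO_w)$ is $G(\OO_w)/M(\OO_w)$, which we give volume $1$. By the product formula $\om(g)=\om(gx)$ and $\deg\alpha(g)=\deg f(gx)$. Both assertions follow, since in each degree there are finitely many possible divisors of $f(gx)$.
\ed

When $k(x)>0$ the volume of $H_x^0(\A)/H_x^0(K)$ is infinite, so we need a convergence factor. Choose dual bases in $\rho_0$ and $\rho_0^\vee$. For $g\in G(\A)$ let $\|g\|$ be the product over $w$ of the largest absolute value of an entry of $\rho(g_w)$. This height is submultiplicative, and $\|g^{-1}\|=\|g\|\geq1$. The function
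$$\tau(g)=\min_{\gamma\in G(K)}\log\|g\gamma\|$$
on $G(\A)/G(K)$ satisfies
\begin{equation}\label{lip}
|\tau(g'g)-\tau(g)|\leq\log\|g'\| .
\end{equation}

\begin{lem}\label{unfold}
Let $x_1,\dots,x_r$ represent the orbits which occur in degree $m$. For $\eps>0$ the integral
$$I_\eps=\int_{G(\A)_m/G(K)}e^{-\eps\tau(g)}\,\om(g)|\det g|\sum_{x\in U(K)}\Phi(gx)\,dg$$
converges absolutely. As $\eps\to0$ one has
$$I_\eps=\sum_j\nu_j(\eps)\,\big(a_m(x_j)+O(\eps)\big),$$
where $\nu_j(\eps)>0$ and $\nu_j(\eps)\asymp\eps^{-k(x_j)}$. If all $k(x_j)=0$, then $I_0$ converges absolutely and is a linear combination of the $a_m(x_j)$.
\end{lem}

\Pf. Put $M=H_{x_j}^0$, $k=k(x_j)$ and
$$W_\eps(g)=\int_{M(\A)/M(K)}e^{-\eps\tau(gh)}\,dh .$$
The orbit of $x_j$ contributes to $I_\eps$ the term
$$\frac1{[H_{x_j}(K):M(K)]}\int_{G(\A)_m/M(\A)}W_\eps(g)\,\om(g)|\det g|\,\Phi(gx_j)\,dg .$$
By \eqref{lip} we have $W_\eps(g)=W_\eps(1)(1+O(\eps))$, uniformly on the compact support of the integrand. So it suffices to prove that $W_\eps(1)\asymp\eps^{-k}$.

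The degrees of the characters identify $M(\A)/M(\A)^1$ with $\Z^k$. Denote the class of $h$ by $[h]$. By (C) the fibers of $M(\A)/M(K)\to\Z^k$ have the same finite volume. This settles the case $k=0$, including $\eps=0$.

Choose $h_1,\dots,h_k$ whose classes form a basis, and a compact open subgroup $M_0\subset M(\A)$. On $h_1^{n_1}\cdots h_k^{n_k}M_0$ we have $\tau=O(1+|n|)$. The images of these sets in $M(\A)/M(K)$ are disjoint and have equal volumes. This gives the lower bound for $W_\eps(1)$.

For the upper bound it is enough to show that $|[h]|=O(1+\tau(h))$. Decompose $\rho$ into weight spaces for the maximal split central torus of $M$. The top exterior power of a weight space of dimension $d$ is spanned by a rational vector $e\in\bigwedge^d\rho$, on which $M$ acts by a character $\chi$. Write $h=g\gamma$ with $\gamma\in G(K)$ and $\log\|g\|=\tau(h)$. The adelic height of a non-zero rational vector is at least $1$, so
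$$|\chi(h)|\cdot\|e\|=\|g\gamma e\|\geq\|g\|^{-d}.$$
The characters $\chi$ obtained in this way generate a subgroup of finite index in the group of $K$-characters of $M$, since $\rho$ is faithful. They come in inverse pairs, since $\rho$ is self-dual. The estimate follows.
\ed

The last three lemmas apply equally to $V^\vee$. There the factor $\om(g)|\det g|$ becomes $\om^\vee(g)|\det g|^{-1}=\om(g)$, and the Euler products are series in $T^{-1}$.

\section{Proofs}

\noindent{\it Proof of theorem \ref{rat}}.
Let $x_0\in O$ and $M=H_{x_0}^0$. Up to a monomial factor, $Z_O(\Phi,\om)$ is equal to
\begin{equation}\label{orbint}
\sum_mc_mT^m=\int_{G(F)/M(F)}\Phi(gx_0)\,\chi(g)\,T^{\ord\alpha(g)}\,dg,
\end{equation}
where $\chi(g)=\om(g)|\det g|$.

Assume first that the center of $M$ is anisotropic. In this case we use only three properties. The map $g\mapsto gx_0$ is a submersion. The character $\chi$ is smooth and trivial on $M(F)$. Finally, for every $\Phi$ the integrand of $c_m$ has compact support, and this support is empty for $m\ll0$.

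Consider the series
$$A(T,u)=\int_{G(F)}\Phi(gx_0)\,\chi(g)\,T^{\ord\alpha(g)}\,u^{\beta(g)}\,dg\in\C[T^{\pm1}][[u]].$$
Integrate first over $M(F)$ and apply lemma \ref{vol}. Since $R(g,u)$ is left invariant under $I_G$, the coefficient $A_m(u)$ of $T^m$ is a finite linear combination of functions $R(g,u)$. So it is rational and regular at $u=1$, and
\begin{equation}\label{special}
A_m(1)=R(1,1)\,c_m,\qquad R(1,1)\neq0 .
\end{equation}

Now compute $A(T,u)$ using (A) for $G$. Give $I_G$ volume $1$. Put $\Phi_1(x)=\int_{I_G}\chi(i)\Phi(ix)\,di$, and let $\Phi_2(x)\,dx$ be the direct image of the measure $\chi(i)\,di$ on $I_G$ under $i\mapsto ix_0$. This map is a submersion, so $\Phi_2\in\Sch(V(F))$. The double coset of $g=n_j\la(t)$ contributes
\begin{equation}\label{coset}
q^{a(g)}\,\chi(g)\,T^{\ord\alpha(g)}\,u^{\beta(g)}\int_{V(F)}\Phi_1(n_j\la(t)x)\,\Phi_2(x)\,dx .
\end{equation}

In a basis of weight vectors, the last integral is a finite sum of products of integrals $\int_F\varphi_1(t^kz)\varphi_2(z)\,dz$. Here $\varphi_1,\varphi_2\in\Sch(F)$ and $k=\langle\mu,\la\rangle$ for a weight $\mu$ of $V$. Such an integral equals $\varphi_1(0)\int\varphi_2$ for $k\gg0$ and $q^k\varphi_2(0)\int\varphi_1$ for $k\ll0$. Hence $\Lambda$ is a finite disjoint union of polyhedral pieces, on each of which \eqref{coset} is a fixed monomial times
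$$\chi(\la(t))\,q^{l_1(\la)}\,T^{\langle\alpha,\la\rangle}\,u^{l_2(\la)}$$
with $l_1$ and $l_2$ linear. The form $l_2$ is positive on the edges of the recession cone, since \eqref{beta} is proper.

The pieces are cut out by inequalities on the roots, on the weights of $V$ and on the differences of weights of $\rho$. So the vectors $\gamma$ in \eqref{cone} belong to a finite set independent of $\Phi$ and $x_0$. The same is true of $l_1$ and $l_2$. Therefore there is a non-zero polynomial $D(T,u)$, independent of $\Phi$ and $x_0$, such that $DA$ is a Laurent polynomial.

This means that for $m\gg0$ the functions $A_m(u)$ satisfy the linear recurrence defined by $D$. Divide $D$ by the highest power of $u-1$ which divides it, and then put $u=1$. We get a non-zero polynomial $P(T)$. By \eqref{special}, for $m\gg0$ the $c_m$ satisfy the recurrence defined by $P$. This proves the theorem in the case of anisotropic center.

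In general let $S$ be the maximal split central torus of $M$, and let $L\supset M$ be its centralizer in $G$. A generic cocharacter of $S$ defines a parabolic subgroup $LN$ and a decomposition $V=V^-\oplus V^S\oplus V^+$. For $x\in L(F)x_0$ the surjection $\mathfrak g\to V$, $\xi\mapsto\xi x$, is $S$-equivariant, and its kernel lies in $\mathfrak l$. So it maps $\mathfrak l$ onto $V^S$ and $\mathfrak n$ isomorphically onto $V^+$.

The map $N\to x+V^+$, $n\mapsto nx$, commutes with contracting actions of $\G_m$ and is an isomorphism on tangent spaces at the fixed points. Hence it is an isomorphism, and its Jacobian is constant. For $x=lx_0$ this constant is proportional to $\det(l|V^+)/\det(l|\mathfrak n)$.

Let $G(F)=G_0N(F)L(F)$ be an Iwasawa decomposition, with $G_0$ compact. Then \eqref{orbint} is a constant multiple of
$$\int_{L(F)/M(F)}\Phi'(lx_0)\,\chi'(l)\,T^{\ord\alpha(l)}\,dl,$$
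where
$$\Phi'(x)=\int_{G_0}\int_{V^+(F)}\chi(g)\Phi(g(x+z))\,dz\,dg,\qquad
\chi'(l)=\chi(l)\frac{|\det(l|\mathfrak n)|}{|\det(l|V^+)|}.$$
This is an integral of the form \eqref{orbint} for the action of $L/S$ on $V^S$, and the center of $M/S$ is anisotropic. The three properties listed above hold. For the last one note that $L(F)/M(F)$ is closed in $G(F)/M(F)$.

It remains to see that $P$ can be chosen independently of $O$. Up to conjugacy there are finitely many possibilities for $(L,N,V^S,V^+)$. These data determine $S$, which is the maximal split central torus of $L$ acting trivially on $V^S$. So we take the product of finitely many polynomials.
\ed

\noindent{\it Proof of theorem \ref{main}}.
By symmetry it suffices to show that (a) implies (b). Denote the given function by $\Phi_v$ and the given weight by $\om_v$. A change of $\psi$ rescales $V^\vee$, which permutes the orbits and multiplies the zeta integrals by monomials. So we may take any $\psi$. Suppose that (a) holds and that $Z^\vee_{O'}(\wh\Phi_v,\om_v^\vee)\neq0$ for some $O'$.

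Choose $y\in U^\vee(K)\cap O'$ and apply proposition \ref{isol} to $H_y$. We rename $K'$, $v_1$, $v_2$ as $K$, $v$, $v'$, and we put $k=k(y)$.

First we choose the global weight and the function at $v'$. The group $K_v^*\times\OO_{v'}^*$ is a closed subgroup of $\A^*/K^*$, and its quasi-characters extend to $\A^*/K^*$. In particular $\om_v$ extends to a global weight $\om_1$. Let $B$ be a neighborhood of $y$ in $O_{v'}(y)$ on which $|f^\vee|$ and $\om_{1,v'}^\vee$ are constant. Lemma \ref{aux} gives $\Phi_{v'}$, $c$ and $\theta$. Let $\Theta$ be a character of $\A^*/K^*$ which is trivial on $K_v^*$ and equals $\theta^{-1}$ on $\OO_{v'}^*$. The weight $\om=\om_1\cdot(\Theta\circ f)$ extends $\om_v$, and
$$Z^\vee_{O_{v'}(y)}(\wh\Phi_{v'},\om_{v'}^\vee)\neq0 .$$

Next we choose the functions at the other places. Take a finite set $\Sigma$ containing $v$ and $v'$ such that for $w\notin\Sigma$ the polynomial $f^\vee$ is integral at $w$, the point $y$ lies in $U^\vee(\OO_w)$, and $\om_w^\vee=1$ on $U^\vee(\OO_w)$. For $w\notin\Sigma$ let $\wh\Phi_w$ be the characteristic function of $V^\vee(\OO_w)$. For $w\in\Sigma\setminus\{v,v'\}$ let $\wh\Phi_w$ be the characteristic function of a compact open neighborhood of $y$ in $O_w(y)$ on which $|f^\vee|$ and $\om_w^\vee$ are constant.

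Let $\sum_m b_m(y')T^m$ denote the Euler product of lemma \ref{euler} for $\wh\Phi$ and $y'\in U^\vee(K)$. For $y'=y$ all its factors are non-zero. Let $m$ be the largest integer with $b_m(y)\neq0$.

Now we isolate $y$. By lemma \ref{finite} finitely many orbits in $U^\vee(K)$ occur in degree $m$. Suppose that $y'$ occurs and that $O_w(y')\neq O_w(y)$ for some $w\neq v$. Then $w\notin\Sigma$. Replace $\wh\Phi_w$ by the characteristic function of $U^\vee(\OO_w)\cap O_w(y)$, and add $w$ to $\Sigma$. The support of $\wh\Phi$ decreases, and $y'$ no longer occurs. The leading term $b_m(y)T^m$ does not change.

After finitely many such steps, every $y'$ which occurs in degree $m$ is conjugate to $y$ at all places other than $v$. Apply proposition \ref{isol}(c) to the transporter from $y$ to $y'$. It shows that $y'$ is conjugate to $y$ at $v$ as well. By lemma \ref{euler}, $b_m(y')$ is then a positive multiple of $b_m(y)$.

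The functions $\Phi_{v'}$ and $\wh\Phi_{v'}$ are supported on $U$ and $U^\vee$. So the Poisson formula reads
\begin{equation}\label{poisson}
|\det g|\sum_{x\in U(K)}\Phi(gx)=\sum_{y'\in U^\vee(K)}\wh\Phi(gy').
\end{equation}
Multiply it by $e^{-\eps\tau(g)}\om(g)$ and integrate over $G(\A)_m/G(K)$. Denote the result by $I_\eps$.

Apply lemma \ref{unfold} to the right hand side. All the main terms have the same argument, and $y$ occurs. Hence for some $\delta>0$ and all small $\eps$
$$|I_\eps|\geq\delta\,\eps^{-k}.$$

Now apply the lemma to the left hand side. By (a) and lemma \ref{euler} we have $a_m(x)=0$ for all $x\in U(K)$. If $x$ occurs, then over $K_{v'}$ it is conjugate to $c\,\phi^\vee(y)$, whose stabilizer is $H_y$. So $k(x)$ is at most the rank of the group of characters of $H_y^0$ over $K_{v'}$. By proposition \ref{isol}(b) this rank is $k$. Thus $I_\eps=O(\eps^{1-k})$, which is a contradiction.
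\ed

For $g\in G(F)$ put $(g\Phi)(x)=\Phi(g^{-1}x)$. Then $\wh{g\Phi}=|\det g|\cdot g\wh\Phi$. Hence replacing $\Phi$ by $g\Phi$ multiplies all the series $Z_O(\Phi,\om)$ and $Z^\vee_{O'}(\wh\Phi,\om^\vee)$ by the same factor
\begin{equation}\label{equiv}
\om(g)\,|\det g|\,T^{\ord\alpha(g)} .
\end{equation}
The same holds for the global series, with $\deg$ in place of $\ord$.

\vspace{3mm}\noindent{\it Proof of corollary \ref{matrix}}.
The set of orbits embeds into $H^1(F,H_x)$. The fibers of the map $H^1(F,H_x)\to H^1(F,\ov H_x)$ are finite by (B), applied to the twisted forms of $H_x^0$. If $p\nmid|\ov H|$ then $H^1(F,\ov H_x)$ is finite, since a local field has finitely many extensions of a given degree prime to $p$. So in this case there are finitely many orbits.

Let $h$ be the number of orbits. By (ii) it is the same for $U$ and $U^\vee$. By theorem \ref{rat} we can view the zeta integrals on both sides as elements of $\C(T)$. Their sum over $O$ is rational, which proves the last assertion.

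Let $\ord\alpha(G(F))=e\Z$ with $e>0$, and let $m_O$ be a value of $\ord f$ on $O$. By \eqref{equiv} the vectors $(Z_O(\Phi,\om))_O$ form a $\C[T^{\pm e}]$-submodule of $\bigoplus_OT^{m_O}\C(T^e)$. Taking $\Phi$ with small support, we see that it contains the $h$ basis vectors $T^{m_O}$. By theorem \ref{main} the map
$$(Z_O(\Phi,\om))_O\mapsto(Z^\vee_{O'}(\wh\Phi,\om^\vee))_{O'}$$
is well defined, and by \eqref{equiv} it is $\C[T^{\pm e}]$-linear. So it is given by a unique matrix over $\C(T)$. Its image spans $\C(T)^h$, as one sees by taking $\wh\Phi$ with small support. Hence the matrix is invertible.
\ed

\noindent{\it Proof of theorem \ref{glob}}.
We may assume that $\Phi=\bigotimes\Phi_w$. It suffices to find a non-zero Laurent polynomial $P$ such that $P\cdot Z(\Phi,\om)$ and $P\cdot Z^\vee(\wh\Phi,\om^\vee)$ have the same coefficients. Indeed, both products then lie in $\C((T))\cap\C((T^{-1}))=\C[T^{\pm1}]$.

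Take any place $w$ and $g\in G(K_w)$ with $\ord_w\alpha(g)>0$. By theorem \ref{rat} and \eqref{equiv} there is a non-zero polynomial $Q$ such that all the local zeta integrals of $Q(g)\Phi_w$ are Laurent polynomials. Replacing $\Phi_w$ by $Q(g)\Phi_w$ multiplies both global series by the same non-zero polynomial. So we may assume that $\Phi_w$ itself has this property.

There are finitely many orbits in $U(K_w)$. Hence for large $N$ the restriction $\Phi_w'$ of $\Phi_w$ to $\{\ord_wf\leq N\}$ has the same zeta integrals as $\Phi_w$. By theorem \ref{main} the same is true for their Fourier transforms. By lemmas \ref{euler} and \ref{unfold}, replacing $\Phi_w$ by $\Phi_w'$ changes neither of the global series. Thus we may assume that $\Phi_w$ is supported on $U(K_w)$.

In the same way we may assume that $\wh\Phi_{w'}$ is supported on $U^\vee(K_{w'})$ for some other place $w'$. Then \eqref{poisson} holds, and the two series have the same coefficients.
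\ed

\noindent{\it Proof of corollary \ref{count}}.
Let $\Phi$ be the characteristic function of $\prod_wV(\OO_w)$. Take a weight with $\om(g)=|\det g|^{-1}$, namely the square root of the absolute value of the Jacobian of $\phi$. Give $\prod_wG(\OO_w)$ volume $1$. Then $Z(\Phi,\om)=\sum N_mT^m$.

The function $\wh\Phi$ is supported on vectors whose poles are bounded by a canonical divisor. Since $\deg f^\vee=\deg f$, the series $Z^\vee(\wh\Phi,\om^\vee)$ has no terms $T^m$ with $m>(2g_C-2)\deg f$. By partial fractions, the difference between the expansions of a rational function at $0$ and at $\infty$ has coefficients of the form $\sum_iP_i(m)\la_i^m$ for all $m$. It remains to apply theorem \ref{glob}.
\ed

\end{document}
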